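\documentclass[twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dep}{\Sigma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\EXP}{\textsc{exptime}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ourpar}[1]{\smallskip\noindent\textsc{#1}}
\allowdisplaybreaks

\title{\textbf{Taming the Infinite Chase without Guards:}\\
\textbf{Query Answering under a Treewidth Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
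Cal\`\i, Gottlob and Kifer proved that conjunctive query answering under weakly
guarded sets of \emph{tuple-generating dependencies (TGDs)} is 2\EXP-complete,
and \EXP-complete for bounded arity. The chase of such a set has small
treewidth, but their algorithms, and the later ones for greedy sets, use much
more than this. We show that treewidth alone suffices. For arbitrary TGDs, given
a bound $k$ on the treewidth of some chase, query answering is 2\EXP-complete.
It is \EXP-complete if $k$ is polynomial and a width parameter of the TGDs,
which for weakly guarded sets is the arity, is bounded. We then settle the case
where only some \emph{universal model} is known to have treewidth at most $k$.
For single-atom heads, the combined and the data complexity do not change. One
TGD with two head atoms raises them to 3\EXP\ and 2\EXP, respectively, and these
bounds are tight. Finally, we show that weakly guarded sets express exactly the
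homomorphism-closed queries in \EXP, and hence every constant-free TGD query
whose chase has polynomial treewidth.
\end{abstract}

\section{Introduction}

This paper is about the cost of deciding whether a database $D$ and a set $\dep$
of \emph{tuple-generating dependencies (TGDs)} entail a Boolean conjunctive query
$Q$. The \emph{chase} reduces this to evaluating $Q$ on a single instance.
That instance may be infinite, and the problem is undecidable in general.

Cal\`\i, Gottlob and Kifer~\cite{CGK} introduced \emph{weakly guarded} sets of
TGDs and showed that their chase has treewidth at most $|\dom(D)|+w$, where $w$
is the maximum arity. Decidability then follows from a theorem of
Courcelle~\cite{Cou}. This argument gave them no useful complexity bound, so they
proved their main theorem by analyzing guards directly: the problem is
2\EXP-complete, and \EXP-complete for bounded arity
\cite[Theorem~5.24]{CGK}.

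The two arguments have since been generalized separately. The first covers all
\emph{bounded-treewidth sets}, those that have a universal model of finite
treewidth for every database~\cite{BLMS,BMR,FLOR}, but it yields decidability
only. The second was extended to \emph{greedy} sets~\cite{BMRT,RTBM}, where the
nulls passed on by a chase step must all occur in the output of one earlier
step, and to \emph{glut-guarded} sets~\cite{KR}. In these classes, a tree
decomposition can be read off the chase as it proceeds.

\medskip

Here we assume nothing but a number $k$ that bounds the treewidth. The
decomposition is not given, and it need not be related to the order in which
atoms are derived. We determine the complexity both when $k$ refers to a chase
and when it refers to an arbitrary universal model.

In Section~\ref{sec:local}, we show that a derivation of small treewidth can be
rewritten so that every step takes place inside one bag.

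In Section~\ref{sec:lower}, we show that a universal model of small treewidth is
\emph{not} enough for the bounds of~\cite{CGK}. We exhibit a fixed set of TGDs
that has, for every $D$, a universal model of treewidth at most $|\dom(D)|+10$,
and whose data complexity is 2\EXP-hard. For variable TGDs we obtain
3\EXP-hardness with constant $k$. Only one TGD has a head with two atoms.

In Section~\ref{sec:upper}, we prove the upper bounds. If some chase (oblivious,
Skolem or restricted) has treewidth at most $k$, then entailment is decidable in
time
\[
  2^{(N+k)^{O(v)}},
\]
where $N$ is the input size and $v$ is a width parameter of $\dep$. For the
weakly guarded sets of~\cite[Theorem~5.24]{CGK} we have $v=w$, so both upper
bounds of that theorem are special cases. A second algorithm matches the lower
bounds of Section~\ref{sec:lower}, and shows that the extra exponential
disappears for single-atom heads. The outcome is Theorem~\ref{thm:main},
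summarized in Figure~\ref{fig:results}.

In Section~\ref{sec:app}, we prove that weakly guarded sets capture the
homomorphism-closed queries in \EXP. Together with our upper bound, this gives a
converse to the treewidth lemma of~\cite{CGK}: a query whose chase has polynomial
treewidth can be expressed by a weakly guarded set.

\begin{figure}[tb]
\centering
\begin{tabular}{|l|l||c|c|}
\hline
\textbf{Treewidth bound on} & \textbf{Heads} & \textbf{Variable $\dep,Q$} &
\textbf{Fixed $\dep,Q$}\\ \hline\hline
some chase & arbitrary & 2\EXP & \EXP\\ \hline
some universal model & single atom & 2\EXP & \EXP\\ \hline
some universal model & arbitrary & 3\EXP & 2\EXP\\ \hline
\end{tabular}
\caption{Completeness results. In the last column $k$ is written in unary. The
\EXP\ entry of the first row holds for all $Q$ and all $\dep$ of bounded width
$v$.}
\label{fig:results}
\end{figure}

\section{Preliminaries}

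\subsection{Instances, Queries and Dependencies}

An \emph{instance} is a countable set of atoms over constants and labeled nulls.
A \emph{database} $D$ is a finite instance without nulls, and $\dom(D)$ is its
set of constants. Homomorphisms fix constants. A \emph{Boolean conjunctive query
(BCQ)} is a finite set of atoms, and it holds in an instance if it maps into it
homomorphically.

A TGD has the form $\Phi(\ve X,\ve Y)\ra\exists\ve Z\,\Psi(\ve X,\ve Z)$, with
\emph{body} $\Phi$ and \emph{head} $\Psi$. The variables $\ve X$ common to both
are its \emph{frontier}. Constants are allowed. The TGD is \emph{single-headed}
if $\Psi$ is one atom, and \emph{full} if $\ve Z$ is empty. When we display a
full TGD with several head atoms, it stands for one single-headed TGD per atom.

A \emph{model} of $D\cup\dep$ is an instance that contains $D$ and satisfies
$\dep$. It is \emph{universal} if it maps into every model, and it is a
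\emph{countermodel} if $Q$ fails in it. We write $D\cup\dep\models Q$ if there is
no countermodel.

The \emph{affected} positions of $\dep$ are the least set of predicate positions
that contains each head position of an existential variable, and each head
position of a frontier variable whose body occurrences are all affected. A
\emph{weak guard} of a TGD is a body atom containing all variables whose body
occurrences are all affected. The set $\dep$ is \emph{weakly guarded} if each TGD
with a nonempty body has a weak guard.

\subsection{The Chase}

A \emph{step} is a pair $(\sigma,h)$, where $h$ is defined on the variables of
$\sigma=\Phi\ra\exists\ve Z\,\Psi$ and maps $\ve Z$ injectively to nulls, which
the step \emph{creates}. It applies to an instance $I$ if $h(\Phi)\subseteq I$
and the created nulls do not occur in $I$, and it yields $I\cup h(\Psi)$. A
\emph{derivation} is a finite or infinite sequence of steps applied successively
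to $D$. Its \emph{result} is the union of the instances obtained. Nulls occur in
the result only at affected positions.

By \emph{a chase} we mean any derivation whose result satisfies $\dep$, or that
result itself. This covers the Skolem chase, every fair restricted chase, and
the \emph{oblivious} chase, which has one step for each homomorphism of each
body. Every chase is a universal model~\cite{DNR}.

\subsection{Tree Decompositions and Decision Problems}

A \emph{tree decomposition} of an instance assigns a set of terms, called a
\emph{bag}, to each node of a countable tree. The terms of each atom must lie in
one bag, and the nodes whose bags contain a given term must form a subtree. The
\emph{treewidth} is the least $k$ for which bags of size $k+1$ suffice.

We study the problem \textsf{BCQeval} of deciding $D\cup\dep\models Q$ when the
input also contains a number $k$ satisfying one of three conditions:
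\begin{description}\itemsep0pt
\item[(Ch)] some chase of $D$ under $\dep$ has treewidth at most $k$;
\item[(Un)] some universal model of $D\cup\dep$ has treewidth at most $k$;
\item[(Co)] if there is a countermodel, there is one of treewidth at most $k$.
\end{description}
Each condition implies the next. They are promises: an algorithm must be correct
on the inputs that satisfy them, and a reduction must produce only such inputs.

Throughout, $N\geq2$ is the total size of $D$, $\dep$ and $Q$, and $C$ is the set
of their constants. The \emph{width} $v\geq1$ is the maximum of the predicate
arities, the frontier sizes, and the numbers of body variables of those TGDs that
have no weak guard. We write $r$ for the maximum of $v$ and the numbers of
symbols in $Q$ and in the individual TGDs. Thus $v\leq r\leq N$.

\begin{example}
Let $D=\{a(c_0,c_1),\,b(d_0,d_1),\,e(c_0,d_0)\}$, and let $\dep$ consist of
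\begin{gather*}
a(X,Y)\ra\exists Z\,a(Y,Z),\qquad b(X,Y)\ra\exists Z\,b(Y,Z),\\
e(X,Y),\,a(X,X'),\,b(Y,Y')\ra e(X',Y').
\end{gather*}
The chase is an infinite ladder, so (Ch) holds with $k=2$, and $v=4$. The last
TGD has no weak guard. It joins nulls from two independently grown chains, so
the chase is not greedy either.
\end{example}

\section{Derivations of Bounded Treewidth}\label{sec:local}

Without guards, the body of a step can be spread over the whole decomposition,
and so can its head. This section removes both difficulties.

\begin{definition}
A \emph{$K$-decomposition} is a tree decomposition in which every bag consists of
$C$ and at most $K$ nulls. A step $(\sigma,h)$ is \emph{local} if one bag
contains the images of all variables of $\sigma$. A finite derivation is
\emph{$K$-local} if its result has a $K$-decomposition for which all its steps
are local.
\end{definition}

Call two atoms of a head linked if they share an existential variable. The
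connected components are the \emph{pieces} of the head~\cite{BLMS}. We may
replace a TGD by one TGD per piece, all with the same body. This preserves the
models and the affected positions, and it does not increase $v$. Each step
becomes a sequence of steps with the same result. In this section we therefore
assume that every head is one piece.

\begin{lemma}\label{lem:pieces}
Suppose that the result $I$ of a derivation has treewidth at most $k$, and let
$K=(k+1)N$. Then $I$ has a $K$-decomposition in which the image of the head of
each step lies in one bag.
\end{lemma}

\begin{proof}
Take a decomposition with bags $\beta(t)$ of size at most $k+1$, and let $T_y$ be
the subtree of the term $y$. For a null $z$, let $P(z)$ be the set of nulls in
the head image of the step that creates $z$. Thus $z\in P(z)$ and
$|P(z)|\leq N$. Let $\beta'(t)$ be the union of $C$ and the sets $P(z)$ for the
nulls $z\in\beta(t)$.

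For a step $s$ that creates nulls, let $T_s$ be the union of their subtrees. It
is connected, because the head is one piece. A null $y$ belongs to $\beta'(t)$
exactly when $t\in T_s$ for some such $s$ whose head image contains $y$. Each of
these sets $T_s$ meets $T_y$, since $y$ is created by $s$ or shares an atom with
a null created by $s$. One of them contains $T_y$. Their union is therefore
connected, and $\beta'$ is a $K$-decomposition.

The head image of a step that creates nulls lies in $\beta'(t)$ for every
$t\in T_s$. The head image of any other step is a single atom.
\end{proof}

\begin{lemma}[Localization Lemma]\label{lem:local}
In time $2^{O(v)}N^{O(1)}$ one can compute a set $\dep^*$ of TGDs, of arity at
most $v$ and with at most $N$ variables per TGD, such that:
\begin{enumerate}\itemsep0pt
\item[(i)] every model of $D\cup\dep$ can be expanded, by atoms over new
predicates, to a model of $D\cup\dep^*$;
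\item[(ii)] if a finite derivation under $\dep$ has a result $I$ of treewidth at
most $k$, then some $(k+1)N$-local derivation under $\dep^*$ has a result
containing $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\sigma=\Phi(\ve X,\ve Y)\ra\exists\ve Z\,\Psi(\ve X,\ve Z)$. We put
$p_\sigma(\ve X)\ra\exists\ve Z\,\Psi$ into $\dep^*$, where $p_\sigma$ is new.
If $\sigma$ has a weak guard, we also add $\Phi\ra p_\sigma(\ve X)$.

Otherwise $\Phi$ has at most $v$ variables. Call two of them adjacent if they
share an atom. For $U\subseteq\ve Y$, let $\partial U$ list the variables outside
$U$ that have a neighbor in $U$. For each nonempty connected $U\subseteq\ve Y$
introduce a predicate $p_{\sigma,U}$ of arity $|\partial U|$. For any
$U\subseteq\ve Y$, let $\p{comp}(U)$ be the set of atoms
$p_{\sigma,U'}(\partial U')$, where $U'$ ranges over the connected components of
$U$. We add the following TGDs, the second one for each connected $U$ and each
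$y\in U$:
\begin{align}
\{a\in\Phi \mid a\text{ has no variable in }\ve Y\}\cup\p{comp}(\ve Y)
 &\ra p_\sigma(\ve X),\tag{A}\\
\{a\in\Phi\mid y\text{ is the only variable of $U$ in }a\}\cup
 \p{comp}(U-\{y\})&\ra p_{\sigma,U}(\partial U).\tag{B}
\end{align}
The body variables of (A) are exactly $\ve X$, and those of (B) are exactly
$\partial U\cup\{y\}$.

\ourpar{Part (i).} Interpret $p_\sigma$ by $\exists\ve Y\,\Phi$. Interpret
$p_{\sigma,U}$ by the conjunction of the atoms of $\Phi$ that meet $U$, with $U$
existentially quantified. No atom meets two components of a set of variables, so
witnesses for different components can be combined. Hence (A) and (B) hold.

\ourpar{Part (ii).} Fix the decomposition of Lemma~\ref{lem:pieces} and a step
$(\sigma,h)$. Since $h(\Psi)$ lies in a bag, so does $h(\ve X)$, and the
corresponding step for $p_\sigma(\ve X)\ra\exists\ve Z\,\Psi$ is local. It
remains to derive $p_\sigma(h(\ve X))$ from $h(\Phi)$ by local steps. The atoms
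produced by local steps lie in bags, so the decomposition stays valid.

If $\sigma$ has a weak guard, the image of the guard contains all nulls of
$h(\Phi)$. As every bag contains $C$, one local step suffices.

Otherwise, we prove by induction on $|U|$ that if $U$ is connected and
$h(\partial U)$ lies in the bag of a node $t$, then
$p_{\sigma,U}(h(\partial U))$ can be derived by local steps. The nodes whose bags
meet $h(U)$ form a subtree $S$, because $U$ is connected. Let $t'$ be the node of
$S$ nearest to $t$, and choose $y\in U$ with $h(y)$ in its bag. For
$x\in\partial U$, the term $h(x)$ occurs at $t$ and at some node of $S$, and
hence at $t'$. So the bag of $t'$ contains $h(\partial U\cup\{y\})$. Each
component $U'$ of $U-\{y\}$ satisfies $\partial U'\subseteq\partial U\cup\{y\}$.
The induction hypothesis thus provides the atoms of $h(\p{comp}(U-\{y\}))$, and a
local step for (B) finishes the induction.

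Each component $U$ of $\ve Y$ has $\partial U\subseteq\ve X$. So the claim
applies to it, and a local step for (A) yields $p_\sigma(h(\ve X))$.
\end{proof}

\section{Complexity: Lower Bounds}\label{sec:lower}

For single-headed weakly guarded sets, \textsf{BCQeval} is 2\EXP-hard, and
\EXP-hard for a fixed set and a fixed atomic query \cite[Theorem~4.1]{CGK}. These
inputs satisfy (Ch) with $k=|\dom(D)|+w$ \cite[Lemma~3.13]{CGK}. Under (Un) one
can go an exponential higher.

\begin{theorem}\label{thm:lower}
\begin{enumerate}\itemsep0pt
\item[(1)] There are a fixed set $\dep$ and a ground atom $Q$ such that, for every
database $D$, $D\cup\dep$ has a universal model of treewidth at most
$|\dom(D)|+10$, and deciding $D\cup\dep\models Q$ is 2\EXP-hard.
\item[(2)] If $\dep$ is part of the input, \textsf{BCQeval} under (Un) is
3\EXP-hard for $k=10$.
\end{enumerate}
In both parts, one TGD has two head atoms and all others are single-headed.
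\end{theorem}

\begin{proof}
We simulate an alternating machine whose cells have $m$-bit addresses. To copy
symbols from one configuration to the next, the chase creates a
\emph{comparator} for every pair of cells, which checks whether their addresses
agree. This gives the chase large treewidth. Once it has done its work, however,
each comparator can be replaced by a tuple of constants, called a \emph{hub}.
The hub names either a bit where the addresses differ or the symbol that was
copied.

\ourpar{The machine.} By~\cite{CKS}, 2\EXP\ and 3\EXP\ are alternating space
$2^{n^{O(1)}}$ and $2^{2^{n^{O(1)}}}$, respectively. Given a language in one of
these classes and an input of length $n$, we build in polynomial time a machine
$\M$ that starts on a blank tape, writes the input, and accepts iff the input is
in the language. It uses at most $2^m$ cells, where $m$ is polynomial in $n$ for
Part~(1) and exponential for Part~(2).

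A configuration is a word $\gamma$ of length $2^m$ over an alphabet $\Gamma$ of
polynomial size, in which the scanned symbol also carries the state. States are
accepting, existential or universal, and acceptance is defined inductively. Each
configuration has two successors. For $d\in\{0,1\}$, cell $p$ of successor $d$
holds $f_d(\gamma[p-1],\gamma[p],\gamma[p+1])$, with indices modulo $2^m$. For
$u\in\{0,1\}^*$, let $\gamma_u$ be the configuration reached by the choices $u$.

\ourpar{The database $D$.} A \emph{value} is an $\ell$-tuple of constants. We use
values $\ve e_0,\dots,\ve e_m$ as bit indices. We take $m\geq|\Gamma|$ and
identify the symbols of $\Gamma$ with distinct values.

In Part~(1), $\ell=1$, and $D$ contains the facts
$\p{succ}(\ve e_{t-1},\ve e_t)$. In Part~(2), $\ell$ is polynomial,
$m=2^\ell-1$, and the values are the tuples in $\{0,1\}^\ell$ in lexicographic
order. There $D$ contains $\p{bool}(0)$ and $\p{bool}(1)$, and $\dep$ contains,
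for $0\leq i<\ell$, the TGD
\[
\p{bool}(X_1),\dots,\p{bool}(X_i)\ra
\p{succ}(X_1,\dots,X_i,0,1,\dots,1,\;X_1,\dots,X_i,1,0,\dots,0).
\]
In both parts $D$ contains $\p{first}(\ve e_0)$, $\p{last}(\ve e_m)$,
$\p{conf}(\kappa)$, and all facts
$\p{trans}(d,\ve a_1,\ve a_2,\ve a_3,f_d(\ve a_1,\ve a_2,\ve a_3))$. The
predicates $\p{start}$ and $\p{blank}$ hold of the initial symbols of cell $0$
and of the other cells. The predicates $\p{final}$, $\p{ex}$ and $\p{un}$ hold of
the symbols that carry an accepting, existential and universal state. The query
is $Q=\p{acc}(\kappa)$.

\ourpar{The TGDs.} Bold lowercase letters are $\ell$-tuples of variables, $\ve Z$
is an $(\ell+1)$-tuple of variables, and each underscore is a fresh variable. A
rule mentioning $b$ or $d$ is included for both values $0$ and $1$.

\smallskip\noindent\textsl{(a) Skeleton.} Each configuration $W$ gets a circle,
which is halved $m$ times. A segment $S$ has endpoints $L$ and $R$.
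\begin{align}
\p{conf}(W)&\ra\exists W'\,\p{step}(W,d,W')\label{r1}\\
\p{step}(W,E,W')&\ra\p{conf}(W')\\
\p{conf}(W),\p{first}(\ve i)&\ra\exists S\,\p{seg}(S,W,W,W,\ve i)\\
\p{seg}(S,W,L,R,\ve i),\p{succ}(\ve i,\ve j)&\ra
 \exists P,S_0,S_1\,\p{split}(S,W,L,P,R,S_0,S_1,\ve j)\\
\p{split}(S,W,L,P,R,S_0,S_1,\ve j)&\ra
 \p{seg}(S_0,W,L,P,\ve j),\p{seg}(S_1,W,P,R,\ve j)\\
\p{seg}(S,W,L,R,\ve i),\p{last}(\ve i)&\ra\p{cell}(S,W,L,R)\label{r6}
\end{align}
\textsl{(b) Addresses.} Rules \eqref{r9}--\eqref{r14} matter only on databases
that are not of the intended form.
\begin{align}
\p{split}(S,W,L,P,R,S_0,S_1,\ve j)&\ra\p{bit}(S_b,\ve j,b)\\
\p{split}(S,W,L,P,R,S_0,S_1,\ve j),\p{bit}(S,\ve i,B)&\ra\p{bit}(S_b,\ve i,B)\\
\p{first}(\ve i),\p{first}(\ve j)&\ra\p{same}(\ve i,\ve j)\label{r9}\\
\p{same}(\ve i,\ve j),\p{succ}(\ve i,\ve i'),\p{succ}(\ve j,\ve j')
 &\ra\p{same}(\ve i',\ve j')\\
\p{bit}(X,\ve i,B),\p{same}(\ve i,\ve j)&\ra\p{bit}(X,\ve j,B)\label{r11}\\
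\p{cell}(X,\_,\_,\_),\p{first}(\ve i)&\ra\p{ok}(X,\ve i)\label{r12}\\
\p{ok}(X,\ve i),\p{succ}(\ve i,\ve j),\p{bit}(X,\ve j,b)&\ra\p{ok}(X,\ve j)\\
\p{ok}(X,\ve i),\p{last}(\ve i),\p{cell}(X,W,\_,\_)&\ra\p{ready}(X,W)\label{r14}
\end{align}
\textsl{(c) Computation.} Here $\Theta$ abbreviates
$\p{cell}(X,W,\_,\_),\p{sym}(X,\ve a)$.
\begin{align}
\p{cell}(X,\kappa,\kappa,\_),\p{start}(\ve a)&\ra\p{sym}(X,\ve a)\label{r15}\\
\p{cell}(X,\kappa,\_,\_),\p{bit}(X,\ve j,1),\p{blank}(\ve a)
 &\ra\p{sym}(X,\ve a)\label{r16}\\
\p{cell}(X_1,W,\_,P),\p{cell}(X_2,W,P,P'),\p{cell}(X_3,W,P',\_),\quad&\notag\\
\textstyle\bigwedge_{i=1}^3\p{sym}(X_i,\ve a_i),\,
 \p{trans}(E,\ve a_1,\ve a_2,\ve a_3,\ve a)&\ra\p{out}(X_2,E,\ve a)\label{r17}\\
\Theta,\p{final}(\ve a)&\ra\p{acc}(W)\label{r18}\\
\Theta,\p{ex}(\ve a),\p{step}(W,E,W'),\p{acc}(W')&\ra\p{acc}(W)\\
\textstyle\Theta,\p{un}(\ve a),
 \bigwedge_{i=0}^1\big(\p{step}(W,i,W_i),\p{acc}(W_i)\big)
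 &\ra\p{acc}(W)\label{r20}
\end{align}
\textsl{(d) Comparators.} The TGD with two head atoms is
\begin{multline}
\p{step}(W,E,W'),\p{ready}(X,W),\p{ready}(Y,W'),\p{out}(X,E,\ve a)\\
\ra\exists\ve Z\;\p{left}(\ve Z,E,X),\p{right}(\ve Z,Y).\label{cmp}
\end{multline}
With $\Pi$ abbreviating
$\p{left}(\ve Z,E,X),\p{right}(\ve Z,Y),\p{eq}(\ve Z,\ve i)$, we add
\begin{align}
\p{left}(\ve Z,E,X),\p{first}(\ve i)&\ra\p{eq}(\ve Z,\ve i)\label{eq0}\\
\Pi,\p{succ}(\ve i,\ve j),\p{bit}(X,\ve j,B),\p{bit}(Y,\ve j,B)
 &\ra\p{eq}(\ve Z,\ve j)\label{eq1}\\
\Pi,\p{last}(\ve i),\p{out}(X,E,\ve a)&\ra\p{sym}(Y,\ve a)\label{copy}
\end{align}
\textsl{(e) Hubs.} The tuples $(\ve j,b)$ and $(\ve a,2)$, where $2$ is a further
constant, take the place of $\ve Z$.
\begin{align}
\p{out}(X,E,\ve a),\p{bit}(X,\ve j,b)&\ra\p{left}(\ve j,b,E,X),&
\p{bit}(Y,\ve j,1-b)&\ra\p{right}(\ve j,b,Y),\label{hub1}\\
\p{out}(X,E,\ve a)&\ra\p{left}(\ve a,2,E,X),&
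\p{sym}(Y,\ve a)&\ra\p{right}(\ve a,2,Y).\label{hub2}
\end{align}
In Part~(1) these TGDs do not depend on $\M$ or on the input.

\ourpar{A universal model.} In this paragraph and the next, $D$ is an
\emph{arbitrary} database. Let $I$ be its oblivious chase. The positions occupied
above by bold lowercase letters, by $B$ and by $E$ are not affected. A tuple
$\ve z$ created by \eqref{cmp} occurs only in the two atoms created with it and
in atoms $\p{eq}(\ve z,\ve i)$. Call $\ve z$ \emph{removable} if its step maps
both $X$ and $Y$ to nulls. Let $U$ consist of the atoms of $I$ that contain no
removable tuple.

Being a subset of $I$, $U$ maps into every model. It contains $D$, and it
satisfies the full TGDs and group~(a). To see that it satisfies \eqref{cmp},
consider a match of the body that sends $X,Y,E$ to $x,y,e$ and uses the atom
$\p{out}(x,e,\ve a)$. If $x$ or $y$ is a constant, the witness from $I$ is still
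in $U$. So let both be nulls.

Their $\p{ready}$ atoms are then not in $D$ and come from
\eqref{r12}--\eqref{r14}. Thus each of $x$ and $y$ has a $\p{succ}$-walk from a
$\p{first}$ value to a $\p{last}$ value, with a bit in $\{0,1\}$ at every value
after the initial one. Let $\ve i_0,\dots,\ve i_c$ be the shorter walk. By
\eqref{r9}--\eqref{r11}, \emph{both} nulls have a bit in $\{0,1\}$ at each of
$\ve i_1,\dots,\ve i_c$. There are two cases.
\begin{itemize}\itemsep0pt
\item For some $t$ and $b\in\{0,1\}$, $I$ contains $\p{bit}(x,\ve i_t,b)$ and
$\p{bit}(y,\ve i_t,1-b)$. Then $(\ve i_t,b)$ is a witness in $U$, by
\eqref{hub1}.
\item Otherwise $x$ and $y$ share a bit at each of $\ve i_1,\dots,\ve i_c$.
Applying \eqref{eq0}--\eqref{copy} to the witness in $I$ shows that
$\p{sym}(y,\ve a)\in I$. Then $(\ve a,2)$ is a witness in $U$, by \eqref{hub2}.
\end{itemize}
Hence $U$ is a universal model.

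\ourpar{Its treewidth.} Start with a root bag $C$. Each TGD of group~(a) has a
body atom that contains all nulls of any match. When an atom is first derived by
such a TGD, give it a bag consisting of $C$ and its at most seven nulls, and
attach this bag to the bag of that body atom. This decomposes the skeleton.

The terms of a $\p{ready}$ atom are constants or occur together in a $\p{cell}$
atom. Every other atom of $U$ contains at most one skeleton null. The atoms
containing a given non-removable tuple involve at most one further null between
them, so they fit in a new leaf bag with at most $\ell+2$ nulls.

For $\ell=1$ the treewidth of $U$ is therefore at most
$|C|+6\leq|\dom(D)|+10$. On the databases built for Part~(2), all cells are
nulls, so all created tuples are removable. Since $C=\{0,1,2,\kappa\}$, the
treewidth is at most $10$.

\ourpar{Correctness.} Now let $D$ be the database of the reduction. The skeleton
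has a term $w_u$ for each $u\in\{0,1\}^*$, with $w_\varepsilon=\kappa$ and
$\p{step}(w_u,d,w_{ud})$. It has a segment $s_{u,p}$ for each bit string $p$ of
length at most $m$. The relation $\p{same}$ is the identity, and
$\p{bit}(s_{u,p},\ve e_t,b)$ holds iff $1\leq t\leq|p|$ and $p_t=b$. The cells
are the segments with $|p|=m$, and all are ready. Read $p$ as a binary number.
Within a configuration, the right endpoint of cell $p$ is the left endpoint of
cell $p+1\bmod 2^m$ and of no other cell, and $w_u$ is the left endpoint of cell
$0$ only.

Call the following atoms \emph{correct}: $\p{sym}(s_{u,p},\gamma_u[p])$ and
$\p{out}(s_{u,p},d,\gamma_{ud}[p])$ for all cells, and $\p{acc}(w_u)$ for
accepting $\gamma_u$.

All correct atoms are in $I$. For $\p{sym}$ and $\p{out}$ use induction on $|u|$.
Rules \eqref{r15} and \eqref{r16} start the induction, \eqref{r17} gives the
$\p{out}$ atoms, and the comparator of $s_{u,p}$ and $s_{ud,p}$ gives the next
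$\p{sym}$ atom. For $\p{acc}$ use \eqref{r18}--\eqref{r20} and induction on the
definition of acceptance.

Conversely, we show by induction on the chase that all $\p{sym}$, $\p{out}$ and
$\p{acc}$ atoms are correct. Group~(c) preserves this, so only \eqref{copy} needs
attention. There are three kinds of tuples to which $\ve Z$ can be mapped.
\begin{itemize}\itemsep0pt
\item A tuple $\ve z$ created for $s_{u,p}$ and $s_{ud,p'}$. Here
$\p{eq}(\ve z,\ve e_t)$ implies that $p$ and $p'$ agree on their first $t$ bits.
So \eqref{copy} applies only if $p=p'$, and it yields a correct atom.
\item A hub $(\ve e_j,b)$, where $1\leq j\leq m$. Its left and right segments
differ in bit $j$, so \eqref{eq1} never reaches $\ve e_j$. Hence \eqref{copy}
does not apply.
\item A hub $(\ve a,2)$. By \eqref{hub2}, $\p{out}(x,e,\ve a)$ and
$\p{sym}(y,\ve a)$ are already present. By induction, $\ve a$ is the only
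$\p{out}$ symbol of $x$ for $e$. So \eqref{copy} yields nothing new.
\end{itemize}
Thus $D\cup\dep\models\p{acc}(\kappa)$ iff $\M$ accepts.
\end{proof}

\begin{corollary}\label{cor:binary}
\textsf{BCQeval} under (Un) is 3\EXP-hard for $k=11$ and arity at most two.
\end{corollary}

\begin{proof}
In the input of Theorem~\ref{thm:lower}(2), replace each atom $p(t_1,\dots,t_j)$
by $p'(z),\p{arg}_1(z,t_1),\dots,\p{arg}_j(z,t_j)$. Here $z$ is a new constant in
$D$, a new variable in a body or in $Q$, and a new existential variable in a
head. For an instance $M$ over the new schema, let $M^\flat$ contain
$p(t_1,\dots,t_j)$ whenever some such $z$ exists in $M$. Then $M$ satisfies a
translated TGD or query iff $M^\flat$ satisfies the original one.

Translate $U$ in the same way to $U'$, using the new constants for the atoms of
$D$ and new nulls for the others. Since $(U')^\flat=U$, the instance $U'$ is a
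model and gives the same answer. For any model $M$, a homomorphism from $U$ to
$M^\flat$ extends to one from $U'$ to $M$. So $U'$ is universal. Adding a leaf
bag for each atom shows that its treewidth is at most $11$.
\end{proof}

\section{Complexity: Upper Bounds}\label{sec:upper}

We give two algorithms. The first searches for a derivation of $Q$, and the
second for a countermodel. Both work on labeled trees.

\subsection{Codes and Traces}

Fix $K$ and a set $\Xi$ of $2K$ \emph{names}. A \emph{code} is a finite or
infinite rooted tree, with zero or two children per node, in which each node $t$
carries a set $B_t\subseteq\Xi$ and a set $I_t$ of atoms over $B_t\cup C$. For
each name $\xi$, each connected component of $\{t\mid\xi\in B_t\}$
\emph{represents} a distinct null. Constants of $C$ represent themselves at every
node. Replacing names by these nulls in all the sets $I_t$ gives the
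\emph{decoded instance}.

Every instance with a $K$-decomposition is, up to renaming of nulls, decoded from
a code in which $I_t$ lists all atoms over the bag of $t$. To see this, make the
tree binary by duplicating nodes. Then let each node keep its parent's names for
the nulls they share, and give its other nulls names that the parent does not
use. Further duplication makes the tree the complete infinite binary tree, if
desired.

Let $\varphi$ be a finite set of atoms with constants in $C$. A \emph{trace} of
$\varphi$ on a code gives each node $t$ a set $A_t\subseteq\varphi$ and a map
$e_t$ from the variables of $\varphi$ to $\Xi\cup C\cup\{\up,\dn\}$. Let $f_t$ be
$e_t$ with every name outside $B_t$ replaced by $\up$. Call $t$ \emph{settled} if
$A_t=\emptyset$ and $\dn$ is not a value of $e_t$. We require:
\begin{enumerate}\itemsep0pt
\item[(T1)] $A_t=\varphi$ at the root.
\item[(T2)] If $f_t(x)\neq\dn$, then $e_u(x)=f_t(x)$ for each child $u$ of $t$.
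If $f_t(x)=\dn$, then one child $u$ has $e_u(x)\in\{\dn\}\cup(\Xi-B_t)$ and the
other has $e_u(x)=\up$.
\item[(T3)] $A_u\subseteq A_t$ for each child $u$. Each $a\in A_t$ belongs to
$A_u$ for some child $u$ or satisfies $f_t(a)\in I_t$.
\item[(T4)] Every infinite branch has a settled node.
\end{enumerate}
Children of settled nodes are settled. So on infinite binary trees the traces are
the accepting runs of a B\"uchi automaton whose states are the pairs $(e,A)$. If
$\varphi$ has at most $j$ atoms and $j$ variables, the number of such pairs is at
most
\begin{equation}\label{states}
(2K+|C|+2)^j\,2^j.
\end{equation}

\begin{lemma}\label{lem:trace}
Each trace of $\varphi$ determines a homomorphism $h$ from $\varphi$ to the
decoded instance, and each homomorphism arises in this way. The value $f_t(x)$
represents $h(x)$ if $h(x)$ is represented at $t$. It is $\dn$ if $h(x)$ is
represented only strictly below $t$, and $\up$ otherwise.
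\end{lemma}

\begin{proof}
By (T2) and (T4), the nodes with $f_t(x)=\dn$ form a finite, possibly empty, path
from the root. Hence the nodes with $f_t(x)\in\Xi\cup C$ are either exactly those
representing one term $h(x)$, or there are none. By (T1), (T3) and (T4), each
atom $a\in\varphi$ has $f_t(a)\in I_t$ for some $t$. This excludes the second
case and shows that $h$ is a homomorphism.

Conversely, given $h$, define $f_t$ as in the statement. For a child $u$ of $t$,
put $e_u(x)=f_t(x)$ unless this is $\dn$. In that case, and at the root, put
$e_u(x)=f_u(x)$. For each atom choose a node at which its image is listed, and
let $A_t$ contain the atoms whose nodes are in the subtree of $t$.
\end{proof}

\subsection{Searching for a Derivation}

\begin{theorem}\label{thm:dcheck}
There is an algorithm $\mathsf{Dcheck}(D,\dep,Q,k)$ that runs in time
$2^{(N+k)^{O(v)}}$ on all inputs and has the following properties. If it accepts,
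then $D\cup\dep\models Q$. If $Q$ holds in the result of a finite derivation, and
this result has treewidth at most $k$, then it accepts.
\end{theorem}

\begin{proof}
Let $K=(k+1)N$, and let $\dep^*$ be as in Lemma~\ref{lem:local}. A
\emph{certificate} is a finite code with a trace of $Q$ and the following further
data at each node $t$:
\begin{itemize}\itemsep0pt
\item a linear order $<_t$ on $I_t$, and sets $J_t\subseteq I_t$ and
$E_t\subseteq B_t$;
\item at most one step $(\sigma,h)$ with $\sigma\in\dep^*$, written with names in
place of nulls, whose body image and head image are contained in $I_t$.
\end{itemize}
The set $J_t$ is meant to hold the atoms justified in the subtree of $t$, and
$E_t$ the names of the nulls created there. We require:
\begin{enumerate}\itemsep0pt
\item[(C1)] For each child $u$ of $t$, the sets $I_t$ and $I_u$ have the same
atoms over $(B_t\cap B_u)\cup C$, and $<_t$ and $<_u$ agree on them.
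\item[(C2)] $E_t$ is the \emph{disjoint} union of the set of names created by the
step at $t$ and the sets $E_u\cap B_t$ for the children $u$.
\item[(C3)] Each $a\in J_t$ is in $D$, or is in $J_u$ for some child $u$, or is in
the head image of the step at $t$ and is $<_t$-greater than all atoms of its body
image.
\item[(C4)] $J_t=I_t$ at the root, and $I_u-I_t\subseteq J_u$ for each child $u$
of any node $t$.
\end{enumerate}
$\mathsf{Dcheck}$ accepts iff a certificate exists.

\ourpar{Soundness.} Decode a certificate, including its steps, and let $I$ be the
instance obtained. We make three observations.

First, there is a linear order $<$ on $I$ that extends all the orders $<_t$. By
(C1), an atom of $I$ is listed at exactly those nodes that represent all its
terms, and these nodes form a subtree. Visit the nodes from the top down. The
atoms of a new node that have been seen before are those it shares with its
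parent, and the orders agree on them. Two linear orders that agree on their
common elements have a common linear extension, which gives $<$.

Second, no null is created by the steps at two different nodes. Otherwise the
union in (C2) would not be disjoint at their lowest common ancestor.

Third, each atom of $I-D$ is in the head image of a step whose body atoms are all
$<$-smaller. Indeed, by (C4) the atom is in $J_t$ at the topmost node that lists
it, and we follow (C3) down the finite tree.

Let $M$ be a model of $D\cup\dep^*$. We go through the atoms of $I$ in the order
$<$, \emph{executing} some steps and building a map $g$ that fixes $C$. We
maintain that $g$ is defined on exactly those nulls that are created by executed
steps, and that it maps into $M$ both the atoms visited so far and the head
images of executed steps. An atom of $D$ needs no action. For any other atom,
take a step $s$ as in the third observation. If $s$ has been executed, no action
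is needed either. Otherwise, by the second observation, $g$ is undefined on the
nulls created by $s$. It already maps the body image of $s$ into $M$. Since $M$
satisfies the TGD of $s$, we can extend $g$ to these nulls so that it maps the
head image into $M$, and we declare $s$ executed.

In the end $g$ maps $I$ into $M$. By Lemma~\ref{lem:trace}, $Q$ holds in $I$ and
hence in $M$. By Lemma~\ref{lem:local}(i), $D\cup\dep\models Q$.

\ourpar{Completeness.} By Lemma~\ref{lem:local}(ii), $Q$ holds in the result of a
$K$-local derivation under $\dep^*$. Encode this result by a finite code in which
$I_t$ lists all atoms over the bag. Duplicating nodes if necessary, place each
step at its own node, whose bag contains its terms. Order the atoms by their
first appearance in the derivation, breaking ties once and for all.

Let $J_t$ contain the atoms of $I_t$ that are in $D$ or are first produced by a
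step in the subtree of $t$. Let $E_t$ contain the names at $t$ of the nulls
created in that subtree. A term that occurs at two nodes occurs at all nodes
between them. This gives (C2) and (C3). It also gives (C4): an atom of $I_u-I_t$
contains a null that occurs only in the subtree of $u$, so the step that produces
it is there. Condition (C1) is clear, and Lemma~\ref{lem:trace} supplies the
trace.

\ourpar{Computational cost.} There are $(N+k)^{O(v)}$ atoms over $\Xi\cup C$. So
there are $2^{(N+k)^{O(v)}}$ choices for $B_t$, $E_t$, $I_t$, $J_t$ and $<_t$.
The step and, by \eqref{states}, the pair $(e_t,A_t)$ contribute a factor of
$(N+k)^{O(N)}$. Hence the number $L$ of node labels is $2^{(N+k)^{O(v)}}$.

Apart from those on the root, all conditions relate the label of a node to the
labels of its children. A least fixpoint computation finds, in time $L^{O(1)}$,
the labels that occur at the top of some finite tree satisfying these
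conditions. We accept if one of them satisfies the root conditions.
\end{proof}

The query is only guessed and never complemented. This is why it costs a single
exponential, whatever its size.

\subsection{Searching for a Countermodel}

We use two standard facts on nondeterministic parity automata over infinite
binary trees~\cite{MS,EJ}; see also~\cite{Lod}. Consider such an automaton with
$s$ states, $d\leq 2s$ priorities and alphabet $\Lambda$. An automaton for the
complement, with $2^{s^{O(1)}}$ states and $s^{O(1)}$ priorities, can be built in
time $2^{s^{O(1)}}|\Lambda|^{O(1)}$. Emptiness can be decided in time
$(s|\Lambda|)^{O(d)}$.

\begin{theorem}\label{thm:mcheck}
There is an algorithm $\mathsf{Mcheck}(D,\dep,Q,k)$ that accepts only if there is
a countermodel, and that accepts if there is one of treewidth at most $k$. It
runs in time $2^{2^{(N+k)^{O(r)}}}$ in general, and in time $2^{(N+k)^{O(r)}}$ if
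$\dep$ is single-headed.
\end{theorem}

\begin{proof}
Let $K=k+1$ and consider codes on the complete infinite binary tree. The alphabet
has size $2^{(N+k)^{O(r)}}$. By \eqref{states}, the trace automata of $Q$ and of
all bodies and heads have $(N+k)^{O(r)}$ states. For each
$\sigma=\Phi\ra\exists\ve Z\,\Psi$ with frontier $\ve X$, we build an automaton
$\mathcal V_\sigma$ that accepts the codes whose decoded instance violates
$\sigma$. It guesses a trace of $\Phi$, which determines a homomorphism $h$, and
checks that $h|_{\ve X}$ does not extend to $\Psi$.

\ourpar{Single-atom heads.} The atom $\Psi$ contains all of $\ve X$. By
Lemma~\ref{lem:trace}, $h|_{\ve X}$ extends to $\Psi$ iff there is a node $t$ such
that $f_t$ maps $\ve X$ into $B_t\cup C$ and $f_t|_{\ve X}$ extends to a map
sending $\Psi$ into $I_t$. This depends only on the state and the label at $t$.
We obtain $\mathcal V_\sigma$ from the trace automaton of $\Phi$ by deleting the
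transitions for which it happens. No states are added.

\ourpar{Arbitrary heads.} Let $\mathcal H$ read a code whose nodes are also
labeled with maps $g_t$ on $\ve X$. It guesses a trace of $\Psi$ and checks that
the maps $f_t$ of this trace agree with $g_t$ on $\ve X$. Suppose that the $g_t$
are the restrictions to $\ve X$ of the maps $f_t$ in a trace for $h$. Then, by
Lemma~\ref{lem:trace}, $\mathcal H$ accepts iff $h|_{\ve X}$ extends to $\Psi$.

We let $\mathcal V_\sigma$ run the trace automaton of $\Phi$ in parallel with the
complement of $\mathcal H$, the former supplying the maps $g_t$ to the latter. At
settled nodes it uses the priority of the complement automaton, and elsewhere it
uses priority $1$. As settled nodes have settled children, this expresses both
acceptance conditions. The automaton has $2^{(N+k)^{O(r)}}$ states.

\ourpar{The algorithm.} Let $\mathcal V$ be the union of the automata
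$\mathcal V_\sigma$, the trace automaton of $Q$, and an automaton that accepts if
$D$ is not listed at the root. $\mathsf{Mcheck}$ accepts iff the complement of
$\mathcal V$ is nonempty. Any code in the complement decodes to a countermodel.
Conversely, take a countermodel of treewidth at most $k$, and turn its constants
outside $C$ into nulls. It is still a countermodel and has a $K$-decomposition,
so it has a code in the complement. If $\mathcal V$ has $s$ states, the running
time is $2^{(s+\log|\Lambda|)^{O(1)}}$, which gives both bounds.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
The following hold for \textsf{BCQeval}, with $k$ in binary unless stated
otherwise.
\begin{enumerate}\itemsep0pt
\item[(1)] Under (Ch), it is decidable in time $2^{(N+k)^{O(v)}}$ and is
2\EXP-complete. It is \EXP-complete if $v$ is bounded and $k$ is in unary, even
for fixed $\dep$ and $Q$.
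\item[(2)] Under (Un) or (Co), for single-headed TGDs, it is 2\EXP-complete. It is
\EXP-complete if $\dep$ and $Q$ are fixed and $k$ is in unary.
\item[(3)] Under (Un) or (Co), for arbitrary TGDs, it is 3\EXP-complete, even for
constant $k$ and arity two. It is 2\EXP-complete if $\dep$ and $Q$ are fixed and
$k$ is in unary.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (Ch). If $Q$ is entailed, it holds in the chase given by (Ch), and hence
after finitely many of its steps. The instance obtained by then has treewidth at
most $k$. So $\mathsf{Dcheck}$ accepts iff $Q$ is entailed. Under (Co),
$\mathsf{Mcheck}$ accepts iff $Q$ is not entailed. The quantity $(N+k)^{O(N)}$ is
singly exponential even for binary $k$, which gives the upper bounds. Hardness in
(1) and (2) comes from~\cite{CGK}, as recalled in Section~\ref{sec:lower}.
Hardness in (3) is Theorem~\ref{thm:lower} and Corollary~\ref{cor:binary}.
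\end{proof}

The width $v$ in Part~(1) cannot be replaced by the arity. Frontier-guarded sets
satisfy (Ch) with $k$ linear in $N$, and they are 2\EXP-hard for bounded
arity~\cite{BMRT,RTBM}. On the other hand, it is often unnecessary to know $k$.

\begin{corollary}
There is an algorithm that is given only $D$, $\dep$ and $Q$, never gives a wrong
answer, and halts in time $2^{(N+k)^{O(r)}}$ in each of the following cases:
$\dep$ is single-headed and some chase has treewidth at most $k$; or $\dep$ is
arbitrary and the oblivious chase has treewidth at most $k$.
\end{corollary}

\begin{proof}
For single-headed $\dep$, run $\mathsf{Dcheck}$ and $\mathsf{Mcheck}$ for
$k=0,1,2,\dots$ until one of them accepts. Otherwise, first split the heads into
pieces. Then replace each head by one new atom over all its variables, and add
full TGDs from that atom to the original head atoms. This preserves entailment.
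The oblivious chase, extended by one new atom per step, is a chase for the new
set. By Lemma~\ref{lem:pieces} its treewidth is at most $(k+1)N+|C|$.
\end{proof}

\section{Applications: The Expressive Power of Weak Guards}\label{sec:app}

Let $\mathcal S$ be a finite schema without nullary predicates. A \emph{query} is
now any set $q$ of $\mathcal S$-databases. It is \emph{homomorphism-closed} if
$D\in q$ and $g(D)\subseteq D'$ imply $D'\in q$, for every map $g$ between
constants. A pair $(\dep,Q)$ \emph{defines} the set of $\mathcal S$-databases $D$
with $D\cup\dep\models Q$.

Gottlob, Rudolph and \v{S}imkus~\cite{GRS} showed that weakly guarded sets
capture \EXP\ in the presence of a linear order and input negation. For
homomorphism-closed queries we need neither. We obtain an order by branching
universally over possible equalities, an idea that we take from Bourgaux et
al.~\cite{BCKRT}.

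\begin{theorem}\label{thm:capture}
A query is defined by a constant-free weakly guarded set and a constant-free BCQ
iff it is homomorphism-closed and in \EXP.
\end{theorem}

\begin{proof}
\textsl{``Only if''.} Without constants in $\dep$, the map $g$ turns derivations
from $D$ into derivations from $D'$. Membership in \EXP\ is due to~\cite{CGK}.

\textsl{``If''.} If $\emptyset\in q$, then $q$ contains all databases and the TGD
$\ra\p{goal}$ defines it. So assume $\emptyset\notin q$. The BCQ is $\p{goal}$.
In the rules below, lowercase variables occur only at non-affected positions, and
the uppercase variables of each body occur together in one atom. The set is
therefore weakly guarded. We argue about its oblivious chase.

\ourpar{Worlds.} Here $R$ ranges over $\mathcal S$, $j$ is its arity,
$1\leq i\leq j$, and $\pi$ ranges over $\p{first}$, $\p{succ}$ and $\p{rep}$.
\begin{align*}
R(x_1,\dots,x_j)&\ra\p{dom}(x_i)\\
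\p{dom}(x)&\ra\exists W\,\p{root}(W,x)\\
\p{root}(W,x)&\ra\p{first}(W,x),\p{last}(W,x),\p{rep}(W,x,x)\\
\p{dom}(x),\p{last}(W,y)&\ra\exists W'\,\p{app}(W,W',x,y)\\
\p{app}(W,W',x,y)&\ra\p{child}(W,W'),\p{succ}(W',y,x),\p{last}(W',x),
 \p{rep}(W',x,x)\\
\p{dom}(x),\p{rep}(W,y,y)&\ra\exists W'\,\p{mer}(W,W',x,y)\\
\p{mer}(W,W',x,y),\p{last}(W,z)&\ra\p{child}(W,W'),\p{last}(W',z),
 \p{rep}(W',x,y)\\
\p{child}(W,W'),\pi(W,\ve x)&\ra\pi(W',\ve x)\\
\textstyle R(x_1,\dots,x_j),\bigwedge_i\p{rep}(W,x_i,y_i)&\ra R'(W,y_1,\dots,y_j)
\end{align*}
A \emph{world} $\omega$ is a null created by these rules. It carries a list of
constants, and a relation $\p{rep}_\omega$ that relates constants to list entries
and each entry to itself. For each constant $x$, one child appends $x$ to the
list, and for each entry $y$, one child merges $x$ into $y$. Let $D_\omega$
consist of the facts $R(\ve y)$ such that $R'(\omega,\ve y)$ is derived. Call
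$\omega$ \emph{proper} if its list has no repetition.

\ourpar{Evaluation.} We add rules that derive $\p{win}(\omega)$, for a proper
world $\omega$, iff $D_\omega\in q$. For each $P\subseteq\mathcal S$ such that
$\{R(c,\dots,c)\mid R\in P\}\in q$, we add
$\bigwedge_{R\in P}R'(W,x,\dots,x)\ra\p{win}(W)$. These rules are sound, and they
suffice for lists of length one.

For lists of length $n\geq2$, we use an alternating machine on a cyclic tape
whose cells are the $\ell$-tuples of entries, in lexicographic order. Initially
the head is on the first cell, which is marked, and the other cells are blank.
Besides the usual states, the machine has \emph{test states} for each $R$. A
configuration in such a state, with the head on $(y_1,\dots,y_\ell)$, is
accepting iff $R(y_1,\dots,y_j)\in D_\omega$ and successor $0$ is accepting.

The machine goes round the tape and existentially writes a subset of $\mathcal S$
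on each cell, passing through a test state for each predicate it writes. It then
decides whether the subset of $D_\omega$ so described is in $q$. Since \EXP\ is
alternating polynomial space~\cite{CKS}, $n^\ell$ cells suffice for a suitable
alphabet and a fixed $\ell\geq2$ that is at least the maximum arity. As $q$ is
closed under adding facts, the machine accepts iff $D_\omega\in q$.

Let $f_0,f_1$ be its transition functions, as in Section~\ref{sec:lower}. For
$0\leq i<\ell$ we define the order on cells by
\begin{multline*}
\textstyle\bigwedge_{c=1}^{i}\p{rep}(W,x_c,x_c),\,\p{succ}(W,y,y'),\,
\p{last}(W,z),\,\p{first}(W,z')\\
\ra\p{lex}(W,\;x_1,\dots,x_i,y,z,\dots,z,\;x_1,\dots,x_i,y',z',\dots,z').
\end{multline*}
With $\nu$ abbreviating $\p{next}(W,V,V_0,V_1)$, the simulation is
\begin{align*}
\p{lex}(W,\ve x,\ve y)&\ra\p{cyc}(W,\ve x,\ve y)\\
\p{last}(W,z),\p{first}(W,z')&\ra\p{cyc}(W,z,\dots,z,z',\dots,z')\\
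\p{succ}(W,x,y)&\ra\exists V\,\p{init}(W,V)\\
\p{init}(W,V),\p{first}(W,x)&\ra\p{conf}(W,V),\p{sym}_{\p{start}}(V,x,\dots,x)\\
\p{init}(W,V),\p{lex}(W,\ve x,\ve y)&\ra\p{sym}_{\p{blank}}(V,\ve y)\\
\p{conf}(W,V)&\ra\exists V_0,V_1\;\nu\\
\nu&\ra\p{conf}(W,V_0),\p{conf}(W,V_1)\\
\nu,\p{cyc}(W,\ve x,\ve y),\p{cyc}(W,\ve y,\ve z),\qquad&\\
\p{sym}_a(V,\ve x),\p{sym}_b(V,\ve y),\p{sym}_c(V,\ve z)
 &\ra\p{sym}_{f_d(a,b,c)}(V_d,\ve y)\\
\nu,\p{sym}_a(V,\ve y),\Theta_a&\ra\p{acc}(V)\\
\p{init}(W,V),\p{acc}(V)&\ra\p{win}(W).
\end{align*}
The rule with $\Theta_a$ is included for each symbol $a$ that carries a state.
The conjunction $\Theta_a$ is empty for an accepting state. It is $\p{acc}(V_d)$,
with one rule for each $d$, for an existential state, and
$\p{acc}(V_0),\p{acc}(V_1)$ for a universal state. For a test state it is
$R'(W,y_1,\dots,y_j),\p{acc}(V_0)$. In a proper world, these rules build the
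configuration tree of the machine and mark its accepting nodes.

\ourpar{Branching.} A world also wins if, for some constant $x$, all its children
for $x$ win:
\begin{align*}
\p{mer}(W,W',x,y),\p{win}(W'),\p{first}(W,y)&\ra\p{upto}(W,x,y)\\
\p{mer}(W,W',x,y),\p{win}(W'),\p{succ}(W,z,y),\p{upto}(W,x,z)
 &\ra\p{upto}(W,x,y)\\
\p{app}(W,W',x,y),\p{win}(W'),\p{upto}(W,x,y)&\ra\p{win}(W)\\
\p{root}(W,x),\p{win}(W)&\ra\p{goal}.
\end{align*}
In a proper world, $\p{upto}(\omega,x,y)$ is derived exactly when the children
that merge $x$ into the entries up to $y$ have all won.

\ourpar{Soundness.} Call $\omega$ \emph{honest} if it is proper and
$\p{rep}_\omega$ is contained in the identity. Root worlds are honest. We show,
by induction on the time at which $\p{win}(\omega)$ is derived, that $D\in q$ if
an honest world $\omega$ wins. If it wins by evaluation, then $D_\omega\in q$ and
$D_\omega\subseteq D$. If it wins by branching on $x$, one of the children that
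won earlier is honest. This is the child that appends $x$ if $x$ is not in the
list, and the child that merges $x$ into itself otherwise.

\ourpar{Completeness.} Let $D\in q$. We show that every proper world $\omega$ in
which $\p{rep}_\omega$ is a partial function wins. This includes the root worlds,
which exist because $D\neq\emptyset$. We use induction on the number of constants
where $\p{rep}_\omega$ is undefined. If there is none, $D_\omega$ is a
homomorphic image of $D$, so $\omega$ wins by evaluation. Otherwise pick such a
constant $x$. It is not in the list, so the induction hypothesis applies to all
children for $x$, and $\omega$ wins by branching.
\end{proof}

\begin{corollary}
Let $\dep$ and $Q$ be constant-free, and let $k$ be a fixed polynomial in $|D|$.
Suppose that (Ch) holds for all $\mathcal S$-databases, or that $\dep$ is
single-headed and (Co) holds for all of them. Then the query defined by
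$(\dep,Q)$ is also defined by a weakly guarded set. In contrast, no weakly
guarded set defines the query of Theorem~\ref{thm:lower}(1).
\end{corollary}

\begin{proof}
The first query is homomorphism-closed, and it is in \EXP\ by
Theorem~\ref{thm:main}. So Theorem~\ref{thm:capture} applies. The second query is
2\EXP-hard, and hence outside \EXP\ by the time hierarchy theorem.
\end{proof}

\section{Conclusions and Related Work}

We have shown that the bounds of~\cite{CGK} for weakly guarded sets depend only
on the treewidth of the chase and on the width of the rules. The combined and
data complexity bounds extend to universal models of small treewidth for
single-atom heads, and fail by exactly one exponential otherwise. Under guards,
the number of head atoms does not affect these bounds \cite[Theorem~8.1]{CGK}.

The closest earlier work is the algorithm for greedy sets by Rudolph, Thomazo,
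Baget and Mugnier~\cite{RTBM}, which builds on~\cite{BMRT}. It achieves 2\EXP\
combined and \EXP\ data complexity. Greedy sets satisfy (Ch) with $k$ linear in
$N$, so Theorem~\ref{thm:main}(1) extends both bounds. Lyon and Rudolph~\cite{LR}
study weaker forms of greediness. Amarilli and Benedikt~\cite{AB} refine the
bounds for fully guarded TGDs by restricting the non-guard atoms, and their
results are incomparable with ours.

Decidability under (Un) and (Co), also for more general width measures, is
treated in~\cite{BLMS,FLOR}. Baget, Mugnier and Rudolph~\cite{BMR} obtain
countermodels of bounded treewidth from a core chase of bounded treewidth, so
Theorem~\ref{thm:mcheck} applies in their setting. We know of no earlier tight
bounds under (Ch), (Un) or (Co). All our results concern arbitrary models.
Ostropolski-Nalewaja and Thomazo~\cite{OT} recently showed that finite models can
give different answers, even for greedy sets.

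Several of our tools are familiar. Tree codes and automata for conjunctive
queries are standard for guarded logics, and the proof of
Theorem~\ref{thm:mcheck} follows that pattern. The cutting of bodies in
Lemma~\ref{lem:local} is related to the squid decompositions of~\cite{CGK} and to
the translations of~\cite{GRS}. Local orders that certify well-foundedness are a
known device in dynamic programming on tree decompositions. The hubs are
reminiscent of the way Kr\"otzsch, Marx and Rudolph~\cite{KMR} satisfy
existential rules by prepared witnesses.

Two questions remain open. We do not know whether the \EXP\ bound of
Theorem~\ref{thm:main}(1) for bounded $v$ and variable $Q$ also holds for
single-headed TGDs under (Un), where we obtain only 2\EXP. Nor do we know whether
a restricted chase with multiple-atom heads can be handled in doubly exponential
time when $k$ is not given.

\begin{thebibliography}{99}\itemsep0pt\small

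\bibitem{AB} A.~Amarilli and M.~Benedikt. Tighter bounds for query answering with
guarded TGDs. \emph{Log. Methods Comput. Sci.}, 22(2), 2026.

\bibitem{BLMS} J.-F. Baget, M.~Lecl\`ere, M.-L. Mugnier, and E.~Salvat. On rules
with existential variables: Walking the decidability line. \emph{Artif. Intell.},
175, 2011.

\bibitem{BMR} J.-F. Baget, M.-L. Mugnier, and S.~Rudolph. Bounded treewidth and
the infinite core chase: Complications and workarounds toward decidable querying.
In \emph{PODS}, 2023.

\bibitem{BMRT} J.-F. Baget, M.-L. Mugnier, S.~Rudolph, and M.~Thomazo. Walking
the complexity lines for generalized guarded existential rules. In \emph{IJCAI},
2011.

\bibitem{BCKRT} C.~Bourgaux, D.~Carral, M.~Kr\"otzsch, S.~Rudolph, and
M.~Thomazo. Capturing homomorphism-closed decidable queries with existential
rules. In \emph{KR}, 2021.

\bibitem{CGK} A.~Cal\`\i, G.~Gottlob, and M.~Kifer. Taming the infinite chase:
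Query answering under expressive relational constraints. \emph{J. Artif. Intell.
Res.}, 48:115--174, 2013. Numbering as in arXiv:1212.3357.

\bibitem{CKS} A.~K. Chandra, D.~Kozen, and L.~J. Stockmeyer. Alternation.
\emph{J. ACM}, 28(1), 1981.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs I:
Recognizable sets of finite graphs. \emph{Inf. Comput.}, 85(1), 1990.

\bibitem{DNR} A.~Deutsch, A.~Nash, and J.~Remmel. The chase revisited. In
\emph{PODS}, 2008.

\bibitem{EJ} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and
logics of programs. \emph{SIAM J. Comput.}, 29(1), 1999.

\bibitem{FLOR} T.~Feller, T.~S. Lyon, P.~Ostropolski-Nalewaja, and S.~Rudolph.
Decidability of querying first-order theories via countermodels of finite width.
\emph{Log. Methods Comput. Sci.}, 21(2), 2025.

\bibitem{GRS} G.~Gottlob, S.~Rudolph, and M.~\v{S}imkus. Expressiveness of
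guarded existential rule languages. In \emph{PODS}, 2014.

\bibitem{KMR} M.~Kr\"otzsch, M.~Marx, and S.~Rudolph. The power of the
terminating chase. In \emph{ICDT}, 2019.

\bibitem{KR} M.~Kr\"otzsch and S.~Rudolph. Extending decidable existential rules
by joining acyclicity and guardedness. In \emph{IJCAI}, 2011.

\bibitem{Lod} C.~L\"oding. Automata on infinite trees. In \emph{Handbook of
Automata Theory}, EMS Press, 2021.

\bibitem{LR} T.~S. Lyon and S.~Rudolph. Derivation-graph-based characterizations
of decidable existential rule sets. In \emph{JELIA}, 2023.

\bibitem{MS} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata
by nondeterministic automata. \emph{Theor. Comput. Sci.}, 141, 1995.

\bibitem{OT} P.~Ostropolski-Nalewaja and M.~Thomazo. Bounded treewidth rulesets
are not finitely controllable. arXiv:2611.27461, 2026.

\bibitem{RTBM} S.~Rudolph, M.~Thomazo, J.-F. Baget, and M.-L. Mugnier. Worst-case
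optimal query answering for greedy sets of existential rules and their
subclasses. arXiv:1412.4485, 2014.

\end{thebibliography}

\end{document}
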